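\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[a4paper]{geometry}

\DeclareMathOperator{\Span}{Span}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\Pn}{\mathbb P}
\newcommand{\Nil}{\mathcal N}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{thme}{Ernst's Theorem}
\newtheorem*{thmm}{Markushevich's Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem*{quest}{Question}

\begin{document}

\title{Supercyclicity without strong $h$-supercyclicity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ernst constructed a supercyclic operator which fails to be strongly $h$-supercyclic for all $h\geq2$. We give a short proof of this result, based on a rank two perturbation of nilpotent operators and on Baire's theorem. It yields a compact example on every separable infinite dimensional Banach space, real or complex.
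\end{abstract}

\maketitle

\section{Introduction}

Throughout, $X$ is a separable infinite dimensional Banach space over $\K=\R$ or $\C$, and $\mathcal L(X)$ is the space of bounded operators on $X$ with the operator norm. We write $\N=\{1,2,\ldots\}$ and $\Z_+=\N\cup\{0\}$.

\begin{defi}
An operator $T\in\mathcal L(X)$ is supercyclic if $\{\lambda T^nx:\lambda\in\K,\ n\in\Z_+\}$ is dense in $X$ for some $x\in X$. It is cyclic if $\Span\{T^nx:n\in\Z_+\}$ is dense in $X$ for some $x\in X$.
\end{defi}

Supercyclicity goes back to Hilden and Wallen \cite{HW}. Feldman \cite{Fel} replaced the line $\K x$ by a subspace of dimension $h$, and Shkarin \cite{ShUniv} proposed to measure the density of its orbit in the Grassmannian $\Pn_h(X)$ of $h$-dimensional subspaces. Let $X_h$ be the open subset of $X^h$ formed by the linearly independent $h$-tuples, and let $\pi_h:X_h\to\Pn_h(X)$ send a tuple to its span. The Grassmannian carries the quotient topology, for which $\pi_h$ is continuous and open.

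\begin{defi}
An operator $T\in\mathcal L(X)$ is strongly $h$-supercyclic if there is $L\in\Pn_h(X)$ such that the subspaces $T^n(L)$, $n\in\Z_+$, all have dimension $h$ and form a dense subset of $\Pn_h(X)$.
\end{defi}

Ernst showed that the Supercyclicity Criterion, which is the usual source of supercyclic operators, implies strong $h$-supercyclicity for all $h$ \cite[Corollary 2.7]{Ernst}. He then proved that supercyclicity alone does not \cite[Theorems 4.4 and 4.13]{Ernst}.

\begin{thme}\leavevmode
\begin{enumerate}[(a)]
\item Suppose that $X$ has a normalised unconditional basis whose forward shift is bounded. For each $p\geq2$, some supercyclic operator on $X$ fails to be strongly $h$-supercyclic for all $2\leq h\leq p$.
\item Some supercyclic operator fails to be strongly $h$-supercyclic for all $h\geq2$.
\end{enumerate}
\end{thme}

The operator in (b) acts on an $\ell^2$-sum of copies of a space as in (a). We prove the following statement, which contains both parts.

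\begin{theo}\label{main}
On every separable infinite dimensional real or complex Banach space, there is a compact supercyclic operator which fails to be strongly $h$-supercyclic for all $h\geq2$.
\end{theo}

The difficulty is that any example must violate the Supercyclicity Criterion. The earlier operators of this kind that we know of, due to De la Rosa and Read \cite{DR}, Bayart and Matheron \cite{BM} and Shkarin \cite{ShAlg}, are obtained by making an orbit follow a prescribed sequence of polynomials and then estimating the resulting norms. For (a), Ernst adapts the construction of \cite{BM}, and quotes from \cite[Section 4.2]{BMbook} the estimates giving the continuity of the operator and of $2p$ bilinear forms. For (b), he synchronises infinitely many such constructions so that their direct sum remains supercyclic.

We proceed in the opposite order. We first fix one bilinear form, and then look for $T$ among the bounded operators which are symmetric for it. Symmetry excludes all $h\geq2$ at once (Section \ref{secobs}), and supercyclicity comes from a finite dimensional computation and Baire's theorem (Section \ref{seccons}). There are no sequences of polynomials, growth estimates or infinite direct sums. Apart from Baire's theorem, we only quote the existence of a Markushevich basis, and even this is unnecessary when $X$ has a Schauder basis.

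Two ideas are borrowed. The first is the use of a symmetric bilinear form as an obstruction, which underlies \cite{BM} and is explicit in \cite[Corollary 2.3]{ShShift} and \cite[Section 13.3]{ShEx}. Our Proposition \ref{obstruction} is a variant of \cite[Lemma 4.6]{Ernst}. The second is to apply Baire's theorem in the closure of the finite rank nilpotent operators, where Shkarin proved that supercyclicity is generic \cite[Theorem 1.19]{ShEx}. The new step is Lemma \ref{perturbation}, which shows that such a category argument is compatible with symmetry.

\section{Preliminaries and an obstruction to strong $h$-supercyclicity}\label{secobs}

We need the easy half of Birkhoff's transitivity theorem on the Grassmannian (compare \cite[Proposition 2.6]{Ernst}), and include its proof.

\begin{lem}\label{transitivity}
Let $T$ be strongly $h$-supercyclic and let $U,V\subset X_h$ be open and non-empty. Then $T^n(\pi_h(u))=\pi_h(v)$ for some $u\in U$, $v\in V$ and $n\in\Z_+$.
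\end{lem}

\begin{proof}
Let $L$ have dense orbit in $\Pn_h(X)$. As $\pi_h$ is open, $T^p(L)=\pi_h(u)$ for some $p\in\Z_+$ and $u\in U$. The sets $(T^i(L))^h$, $0\leq i<p$, are finite dimensional subspaces of $X^h$, so removing them from $V$ leaves a non-empty open set $V'$. Again $T^q(L)=\pi_h(v)$ for some $q\in\Z_+$ and $v\in V'$. The definition of $V'$ forces $q\geq p$, and we take $n=q-p$.
\end{proof}

\begin{defi}
A \emph{form} on $X$ will mean a continuous symmetric bilinear map $b:X\times X\to\K$ which is non-degenerate, in the sense that $b(x,\cdot)=0$ implies $x=0$. An operator $T\in\mathcal L(X)$ is \emph{$b$-symmetric} if $b(Tx,y)=b(x,Ty)$ for all $x,y\in X$.
\end{defi}

No complex conjugation is involved in this definition, and $b$ is not assumed to be positive.

\begin{prop}\label{obstruction}
Let $b$ be a form on $X$, let $T$ be cyclic and $b$-symmetric, and let $h\geq2$. Then $T$ is not strongly $h$-supercyclic.
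\end{prop}

\begin{proof}
Let $e$ be a cyclic vector. Since $\dim X=\infty$, the vectors $T^ie$, $i\in\Z_+$, are linearly independent. Suppose that $T$ is strongly $h$-supercyclic. Lemma \ref{transitivity} gives sequences of tuples
$$(u_0^k,\ldots,u_{h-1}^k)\longrightarrow(e,Te,\ldots,T^{h-1}e),\qquad
(v_0^k,\ldots,v_{h-1}^k)\longrightarrow(e,T^2e,\ldots,T^{2h-2}e),$$
integers $n_k\geq0$ and invertible matrices $A_k=(a_{i,j}^k)_{0\leq i,j<h}$ such that $T^{n_k}u_i^k=\sum_ja_{i,j}^kv_j^k$. Put $\lambda_k=1/\Vert A_k\Vert$. Passing to a subsequence, we may assume that $\lambda_kA_k$ converges to a matrix $A=(a_{i,j})\neq0$. Then
$$\lambda_kT^{n_k}u_i^k\longrightarrow z_i:=\sum_{j=0}^{h-1}a_{i,j}T^{2j}e\qquad(0\leq i<h).$$
For every $l\in\Z_+$, the symmetry of $b$ and of $T$ gives
$$b(T^lu_0^k,\lambda_kT^{n_k}u_i^k)=b(T^lu_i^k,\lambda_kT^{n_k}u_0^k).$$
Letting $k\to\infty$, we obtain $b(T^le,z_i)=b(T^{l+i}e,z_0)=b(T^le,T^iz_0)$. As $e$ is cyclic and $b$ is non-degenerate, this means that
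$$z_i=T^iz_0\qquad(0\leq i<h).$$
Now $z_1$ is a combination of even iterates of $e$, whereas $Tz_0=\sum_ja_{0,j}T^{2j+1}e$. Hence all the $a_{0,j}$ vanish, so $z_0=0$. It follows that every $z_i$ is zero, which contradicts $A\neq0$.
\end{proof}

\section{A symmetric supercyclic operator}\label{seccons}

Supercyclic operators are cyclic. By Proposition \ref{obstruction}, it therefore remains to find a form $b$ on $X$ and a compact supercyclic operator which is $b$-symmetric.

\subsection{Construction of $b$}

We recall a classical fact \cite[Section 1.f]{LT}.

\begin{thmm}
There are sequences $(e_n)_{n\in\N}$ in $X$ and $(e_n^*)_{n\in\N}$ in $X^*$ such that $e_i^*(e_j)=\delta_{i,j}$, the $e_n$ span a dense subspace of $X$, and the $e_n^*$ separate the points of $X$.
\end{thmm}

After rescaling each pair $(e_n,e_n^*)$, we may assume that $\Vert e_n^*\Vert\leq2^{-n}$. Put $f_j=e_{2j-1}$, $g_j=e_{2j}$ and
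$$b(x,y)=\sum_{j=1}^{\infty}\left(e_{2j-1}^*(x)\,e_{2j}^*(y)+e_{2j}^*(x)\,e_{2j-1}^*(y)\right).$$
This bilinear map is continuous and symmetric. It is non-degenerate because $b(\cdot,g_j)=e_{2j-1}^*$ and $b(\cdot,f_j)=e_{2j}^*$. Thus $b$ is a form, and
\begin{equation}\label{hyperbolic}
b(f_i,g_j)=\delta_{i,j},\qquad b(f_i,f_j)=b(g_i,g_j)=0.
\end{equation}
For $u,v\in X$, the formula
$$(u\odot v)(x)=b(x,u)\,v+b(x,v)\,u$$
defines a $b$-symmetric operator of rank at most two. Let $D=\Span\{f_j,g_j:j\in\N\}$, and let $\Nil$ be the set of \emph{nilpotent} operators which are finite sums of operators $u\odot v$ with $u,v\in D$. Note that $0\in\Nil$.

\subsection{Perturbation of nilpotent operators}

If $N^m=0$, then $t^{-1}(N+tK)^m$ has a limit as $t\to0$, and this limit is linear in $K$. Sending a vector close to a given target thus becomes a linear equation in $K$. We solve it while keeping $N+tK$ symmetric and nilpotent.

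\begin{lem}\label{perturbation}
Let $N_0\in\Nil$, $x_0,y\in D$ and $\eta>0$. There exist $R\in\Nil$, $x\in X$, $m\in\N$ and $\lambda\in\K$ such that
$$\Vert R-N_0\Vert<\eta,\qquad\Vert x-x_0\Vert<\eta,\qquad\Vert\lambda R^mx-y\Vert<\eta.$$
\end{lem}

\begin{proof}
Choose $m\geq2$ with $N_0^m=0$. Write $N_0$ as a finite sum $\sum_l u_l\odot v_l$ with $u_l,v_l\in D$, and choose $r$ such that $E=\Span\{f_j,g_j:j\leq r\}$ contains $x_0$, $y$ and all the $u_l,v_l$. Set
$$F=\Span(f_{r+1},\ldots,f_{r+m}),\qquad G=\Span(g_{r+1},\ldots,g_{r+m}),\qquad W=E\oplus F\oplus G.$$
By (\ref{hyperbolic}), $b$ vanishes on $E\times(F\oplus G)$ and on $G\times G$. In particular, $N_0$ vanishes on $F\oplus G$.

\medskip
\noindent\emph{Step 1: adding two shifts.} Define
$$N=N_0+\varepsilon\sum_{j=r+1}^{r+m-1}g_j\odot f_{j+1},\qquad x=x_0+\varepsilon f_{r+1},\qquad g=\varepsilon^{-m}g_{r+m},$$
where $\varepsilon>0$ is fixed so small that $\Vert N-N_0\Vert<\eta$ and $\Vert x-x_0\Vert<\eta$. The operator $N$ maps $X$ into $W$ and leaves $E$, $F$ and $G$ invariant. It equals $N_0$ on $E$. On $F$ it is the shift $f_j\mapsto\varepsilon f_{j+1}$, ending with $f_{r+m}\mapsto0$. On $G$ it is the shift $g_{j+1}\mapsto\varepsilon g_j$, ending with $g_{r+1}\mapsto0$. Consequently $N^m$ vanishes on $W$, and $b(N^ix,g)=\delta_{i,m-1}$ for all $i\in\Z_+$. Since $N$ is $b$-symmetric, we deduce that
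\begin{equation}\label{dual}
b(N^ix,N^{m-1-j}g)=\delta_{i,j}\qquad(0\leq i,j<m).
\end{equation}

\medskip
\noindent\emph{Step 2: reaching $y$.} Define
$$c_j=b(N^jx,y),\qquad w=y-\frac12\sum_{j=0}^{m-1}c_jN^{m-1-j}g,\qquad K=g\odot w.$$
By (\ref{dual}) we have $b(N^ix,w)=c_i/2$, and hence $KN^ix=\delta_{i,m-1}w+\frac12c_ig$, for $0\leq i<m$. Expand $(N+tK)^mx$ in powers of $t$. The constant term $N^mx$ is zero, so
\begin{equation}\label{limit}
\lim_{t\to0}\frac1t(N+tK)^mx=\sum_{i=0}^{m-1}N^{m-1-i}KN^ix=w+\frac12\sum_{i=0}^{m-1}c_iN^{m-1-i}g=y.
\end{equation}

\medskip
\noindent\emph{Step 3: nilpotency.} We have $g\in G$ and $w\in E\oplus G$, and $b$ vanishes on $G\times(E\oplus G)$. Therefore
$$K(G)=\{0\},\qquad K(E)\subset G,\qquad K(X)\subset E\oplus G.$$
Thus, on $W=G\oplus E\oplus F$, the operator $N+tK$ is block triangular with the same nilpotent diagonal blocks as $N$. It is then nilpotent on $W$, and also on $X$ because its range lies in $W$. As $g,w\in D$, this shows that $N+tK\in\Nil$ for every $t$.

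By (\ref{limit}), we may take $R=N+tK$ and $\lambda=1/t$ with $t>0$ small enough.
\end{proof}

\subsection{Construction of $T$}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\overline{\Nil}$ be the norm closure of $\Nil$ in $\mathcal L(X)$. Its elements are compact and $b$-symmetric. Let $(V_j)_{j\in\N}$ be a basis of non-empty open sets of $X$. In the non-empty complete metric space $\overline{\Nil}\times X$, consider the sets
$$\Omega_j=\left\{(T,x):\lambda T^nx\in V_j\text{ for some }\lambda\in\K\text{ and }n\in\Z_+\right\}.$$
Each $\Omega_j$ is open, since the maps $(T,x)\mapsto\lambda T^nx$ are continuous. Lemma \ref{perturbation}, applied with some $y\in D\cap V_j$, shows that the closure of $\Omega_j$ contains $\Nil\times D$. Hence $\Omega_j$ is dense.

By Baire's theorem, some pair $(T,x)$ belongs to every $\Omega_j$. The compact operator $T$ is then supercyclic and $b$-symmetric. By Proposition \ref{obstruction}, it fails to be strongly $h$-supercyclic for all $h\geq2$.
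\end{proof}

\begin{rem}
By a standard argument (see \cite[Corollary 2.3]{ShShift}), $T\oplus T$ is not even cyclic. Indeed, if $(x,y)\neq(0,0)$, then the non-zero functional $(u,v)\mapsto b(u,y)-b(v,x)$ vanishes on the orbit of $(x,y)$.
\end{rem}

Without the symmetry constraint, \cite[Theorem 1.19]{ShEx} also shows that $I+T$ is generically hypercyclic, that is, has a dense orbit. Our argument does not address the symmetric analogue.

\begin{quest}
Is $I+T$ hypercyclic for a generic $T\in\overline{\Nil}$?
\end{quest}

\end{document}
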